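\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{procedure}{Procedure}
\newtheorem{algo}{Algorithm}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Learning Contracts for Heterogeneous Agents\\ from Polynomially Many Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal repeatedly offers contracts over $m$ outcomes. Each offer goes to a new agent whose actions, costs and outcome distributions are private, and the principal sees only the realized outcome. For arbitrary populations, the known bounds on the number of rounds needed to find a near-optimal contract are exponential in $m$. \citet{zhu} asked whether this can be avoided when agents have few actions. Positive answers were known for identical agents and for agents who differ in one cost parameter.

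We give a positive answer for arbitrary populations. Suppose the outcome distributions available to each agent lie in an affine space of dimension $k$, which may be different for every agent. This holds when agents have at most $k+1$ actions. Then an $\epsilon$-optimal contract in $[0,1]^m$ can be learned in $m^{\widetilde O(k^2/\epsilon^2)}$ rounds, using trial payments of at most $m$. The method also handles adversarial sequences of agents. We prove that the exponent of $m$ must be $\Omega(1/\epsilon+\min\{k,1/\epsilon^2\})$, and that no bound polynomial in both $m$ and $1/\epsilon$ exists even with two actions. If trial payments are confined to $[0,1]$, polynomially many rounds suffice for $k=1$ but not for $k=2$. They also suffice for logit agents with any finite action sets.

The main algorithm posts independent Cauchy payments and extrapolates to every contract at once. Its analysis rests on a bound, independent of $m$, for low-dimensional projections of Cauchy distributions with complex parameters.
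\end{abstract}

\section{Introduction}

A contract pays an agent according to the outcome of her work, since the work itself cannot be observed. A platform that hires a stream of workers has a second problem. The workers differ in what they can do and in what it costs them, and the platform does not know how. It must learn a good contract by trying contracts and watching outcomes.

\citet{ho} formulated this online contract design problem, and \citet{zhu} gave the first guarantee for unrestricted contracts in $[0,1]^m$, where $m$ is the number of outcomes. \citet{ai} recently showed that for fixed $m$ the minimax regret is $T^{m/(m+1)}$ up to logarithmic factors. These bounds need a number of rounds exponential in $m$ before they say anything.

The hard instances in those papers give the agent exponentially many actions. The first open question of \citet{zhu} is whether fewer samples suffice when the action set is small. \citet{bacchiocchi} showed that they do if the principal meets the \emph{same} agent in every round. Their algorithm repeats a contract until it has identified the action that the contract induces. In the original model each agent has her own type and is seen once, so no action of any agent can be identified. To our knowledge, no bound subexponential in $m$ was known for arbitrary populations, even if each agent only decides whether to accept the job.

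\subsection{Main results}

Say that an agent has \emph{effort dimension} $k$ if her outcome distributions span an affine space of dimension $k$. An agent with $n$ actions has effort dimension at most $n-1$. An agent who divides her time among $k$ tasks, each with its own outcome distribution, and leisure has effort dimension at most $k$, whatever her cost function. We assume no relation between different agents. There may be infinitely many types, and together their outcome distributions may fill the simplex.

\begin{theorem}[Upper bound, informal]
If every agent has effort dimension at most $k$, an $\epsilon$-optimal contract in $[0,1]^m$ can be learned in
\[
m^{O(k^2\epsilon^{-2}\log^2(k/\epsilon))}
\]
rounds. The trial contracts are non-adaptive and pay at most $m$ for any outcome.
\end{theorem}

Thus, for any fixed accuracy and number of actions, the sample complexity is polynomial in $m$. The same method gives average regret $\epsilon$ after polynomially many rounds when an adversary chooses the sequence of agents. The degree of the polynomial must depend on the accuracy.

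\begin{theorem}[Lower bound, informal]
Every algorithm, even an adaptive one with unlimited trial payments, needs
\[
m^{\Omega(1/\epsilon+\min\{k,\,1/\epsilon^2\})}
\]
rounds for large $m$. The bound $m^{\Omega(1/\epsilon)}$ holds when every agent has two actions.
\end{theorem}

The two exponents do not match. They do show that for fixed $k$ the optimal exponent is finite and grows polynomially in $1/\epsilon$. In particular, the bounds polynomial in both $m$ and $1/\epsilon$ that are known for a single agent \citep{bacchiocchi,chen} cannot extend to populations.

Like the algorithm of \citet{bacchiocchi}, ours tries payments larger than those of the contract it returns. We also determine when this can be avoided.

\begin{theorem}[Unit payments, informal]
Suppose that trial contracts must lie in $[0,1]^m$, and fix a small $\epsilon$. The sample complexity is polynomial in $m$ for $k=1$ and exponential in $m$ for $k\ge2$. It is polynomial in $m$, with no bound on the effort dimension, if agents respond by a logit rule with a fixed temperature.
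\end{theorem}

\subsection{Technical contributions}

\textbf{Upper bound.} No fixed list of candidate contracts can prove the theorem. Suppose the type $o$ is uniform and can produce outcome $o$, of value $1$, at cost $c_o\in\{1/4,1/2\}$. A near-optimal contract then determines most of the costs, so a list that serves all such populations has $2^{\Omega(m)}$ entries. We instead predict the utility of contracts that were never tried.

We post contracts with independent standard Cauchy entries. A weighted average of such entries is again standard Cauchy. The noise therefore has the same effect on an action concentrated on one outcome as on an action spread over all $m$. Importance sampling would give the average response to a small Cauchy perturbation of any target contract, but the weights are exponentially large. We expand the weight as a power series in an interpolation parameter and keep the terms of degree at most $L$. The truncated weight is at most $(2m+1)^L$.

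The main step is to show that $L$ can be chosen independently of $m$. At complex values of the parameter, the weights define complex measures whose total variation can be exponential in $m$. However, an agent responds to only $k$ linear functions of the contract. We prove that the image of these measures under \emph{any} $k$ linear functions has total variation bounded independently of $m$ (Lemma~\ref{lem:projection}). Cauchy's estimate then bounds the truncation error. The resulting estimator does not depend on the type and is nearly unbiased for every type, so it is nearly unbiased for every population.

\medskip\noindent
\textbf{Lower bound.} We hide a sign in each outcome. Each agent works with a random tuple of outcomes, and her behavior depends on the product of their signs. A contract that matches the signs earns an extra profit from every tuple. For a contract chosen without knowing the signs, the contributions of different tuples cancel.

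\subsection{Related work}

\textbf{Learning contracts.} See \citet{survey} for an overview. For identical agents, polynomial sample complexity is known with a constant number of actions \citep{bacchiocchi} and under stochastic dominance with diminishing returns \citep{chen,zuo}. \citet{chen} ask about an extension to a distribution of types. \citet{bernasconi} and \citet{poiani} treat agents who share their outcome distributions and differ in one cost parameter. \citet{pseudo} study an offline model in which the learner is given samples of the types themselves. The device of giving the agent a small share of the profit (Lemma~\ref{lem:share}) is taken from \citet{drt} and \citet{zhu}.

\medskip\noindent
\textbf{Low-degree methods and stable laws.} Our estimator is a form of the low-degree algorithm of \citet{lmn}. \citet{smoothed} use smoothing and polynomial approximation to learn functions of a few linear forms, with error averaged over the data distribution. We need accuracy at every contract, including contracts unlike any that were sampled. Cauchy projections and Auerbach bases are standard in $\ell_1$ sketching \citep{indyk,sohler}. The complex parametrization of the Cauchy family follows \citet{mccullagh}. Complex analysis has been used to extrapolate in population recovery \citep{moitra} and in approximate counting \citep{barvinok}. Our lower bound uses the orthogonality of parities, as in statistical query lower bounds \citep{kearns,fpv}.

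\medskip\noindent
\textbf{Random coefficient models.} Section~\ref{sec:unit} borrows two identification ideas from econometrics: integrating over a special regressor \citep{lewbel}, and reading moments from derivatives of choice probabilities \citep{fox}.

\section{Problem Formulation}

\subsection{Single-round interaction}

We use the hidden-action model of \citet{zhu}. Write $e_o$ for the point mass at $o$ and $\one$ for the all-ones vector. Logarithms are natural.

\begin{itemize}
\item \emph{Outcomes and values.} The outcomes are $\mathcal O=\{0,\dots,m-1\}$ with $m\ge2$. The principal knows her values $v\in[0,1]^m$, and $v_0=0$.
\item \emph{Types and actions.} A type $\theta$ has a finite or infinite set of actions. Action $a$ has an outcome distribution $p_{\theta,a}$ and a cost $c_{\theta,a}\ge0$. Every type has a null action, with distribution $e_0$ and cost $0$.
\item \emph{Contracts and responses.} A contract is a vector $f\in\R^m_{\ge0}$. A best response to a vector $f\in\R^m$ is an action maximizing $p_{\theta,a}\cdot f-c_{\theta,a}$. We assume that every contract has a best response and that ties are broken by a fixed measurable rule. The distribution of the chosen action is $p_\theta(f)$.
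\item \emph{Utility.} The principal earns $u_\theta(f)=p_\theta(f)\cdot(v-f)$ from type $\theta$. A population is a distribution $\rho$ over types, and $u(f)=\E_{\theta\sim\rho}u_\theta(f)$.
\end{itemize}

Let $\OPT=\sup_{f\in[0,1]^m}u(f)$. A contract $f$ is \emph{$\epsilon$-optimal} if $f\in[0,1]^m$ and $u(f)\ge\OPT-\epsilon$.

\begin{definition}[Effort dimension]
The effort dimension of $\theta$ is the dimension of $V_\theta=\operatorname{span}\{p_{\theta,a}-p_{\theta,a'}\}$, where $a,a'$ range over its actions.
\end{definition}

\subsection{Multi-round interaction}

The principal knows $v$ and a bound $k\in\{1,\dots,m-1\}$ on the effort dimension. She knows nothing else about the agents.

\begin{procedure}
In round $t$:
\begin{enumerate}
\item The principal posts a trial contract $f^{(t)}$, which may be random and may depend on the past.
\item An agent of type $\theta_t\sim\rho$, drawn independently, takes her best response.
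\item The principal observes only the outcome $o^{(t)}\sim p_{\theta_t}(f^{(t)})$.
\end{enumerate}
\end{procedure}

The sample complexity is the number of rounds needed to return an $\epsilon$-optimal contract with probability $1-\delta$. Throughout, $\epsilon,\delta\in(0,1/2]$. We also consider types $\theta_1,\dots,\theta_T$ fixed in advance by an adversary. The regret is then
\[
R_T=\sup_{f\in[0,1]^m}\sum_{t=1}^T\E\big[u_{\theta_t}(f)-u_{\theta_t}(f^{(t)})\big].
\]
It includes the full cost of all trial payments.

\section{Learning Contracts with Low-Dimensional Effort}

\subsection{Upper bound}

Set
\[
\alpha=\frac{\epsilon}{20},\quad
\tau=\frac{\alpha^2}{8k\log(k/\alpha)},\quad
L=\Big\lceil\frac{16k}{\tau}\log\frac{8k}{\tau}\Big\rceil,\quad
Q=\frac{m-1}{2},\quad
D=(2m+1)^L .
\]
Then $L=O(k^2\epsilon^{-2}\log^2(k/\epsilon))$. Let $\mathcal G\subset[0,1]^m$ be the grid of spacing $1/\lceil\alpha^{-2}\rceil$. For $f\in[0,1]^m$, write $f^\alpha=f+\alpha(v-f)$, which also lies in $[0,1]^m$. A \emph{Cauchy vector} has $m$ independent entries with density $1/(\pi(1+x^2))$.

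\begin{definition}[Weight and window]\label{def:weight}
Let $g\in[0,1]^m$ and $X\in\R^m$.
\begin{enumerate}
\item \textbf{Truncated weight.} Let $\kappa(x)=(x-i)/(x+i)$ and $w_o=\kappa(g_o+i\tau)$. Expand
\begin{equation}\label{eq:series}
\prod_{o\in\mathcal O}\Big(1+2\sum_{j\ge1}z^j\re\big[(w_o\overline{\kappa(X_o)})^j\big]\Big)=\sum_{\ell\ge0}z^\ell K_\ell(g,X),
\end{equation}
and set $K(g,X)=\sum_{\ell\le L}K_\ell(g,X)$.
\item \textbf{Window.} Let $\chi(x)=1-6x^2+6|x|^3$ for $|x|\le1/2$, let $\chi(x)=2(1-|x|)^3$ for $1/2\le|x|\le1$, and let $\chi(x)=0$ otherwise. Set $W(X)=\prod_o\chi(X_o/Q)$.
\end{enumerate}
\end{definition}

At $z=1$, the product \eqref{eq:series} is the likelihood ratio of $g+\tau Z$ to $Z$, where $Z$ is a Cauchy vector. The window lets us ignore draws with very large entries.

\begin{algo}[Contract design by Cauchy extrapolation]\label{alg:main}
Let $N=\lceil2D^2\alpha^{-2}\log(2|\mathcal G|/\delta)\rceil$.
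\begin{enumerate}
\item In each of $N$ rounds, draw a Cauchy vector $X$. Post $X+Q\one$ if it lies in $[0,m]^m$, and post $0$ otherwise. Observe the outcome $o$, and give each $g\in\mathcal G$ the score
\[
\widehat u(g)=W(X-g)\,K(g,X)\,(v_o-g_o).
\]
\item Find the $g\in\mathcal G$ with the largest average score, and return $g^\alpha$.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:upper}
Suppose every type has effort dimension at most $k$. There is a universal constant $C$ such that the following hold.
\begin{enumerate}
\item[(a)] Algorithm~\ref{alg:main} uses at most $m^{CL}\log(1/\delta)$ rounds and returns an $\epsilon$-optimal contract with probability at least $1-\delta$.
\item[(b)] For every $T$, there is a policy with contracts in $[0,m]^m$ whose regret against every sequence of types satisfies $R_T\le\epsilon T+m^{CL}\sqrt T$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:upper}.

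\begin{remark}[Comparison with existing results]
The guarantees of \citet{zhu} and \citet{ai} need no bound on $k$, and they are better when $m$ is fixed and $\epsilon\to0$. Theorem~\ref{thm:upper} is exponentially better when $k$ and $\epsilon$ are fixed and $m$ grows. Compared with \citet{bacchiocchi}, it allows arbitrary populations and infinite action sets. Its dependence on $\epsilon$ is worse, and Theorem~\ref{thm:lower} shows that a loss of this kind is necessary.
\end{remark}

\begin{remark}[Menus]
Suppose the principal offers a menu of $M$ contracts and sees which one the agent takes. A menu is a single contract on the outcome set $\{1,\dots,M\}\times\mathcal O$, and the agent's effort dimension becomes at most $M(k+1)-1$. The proof of Theorem~\ref{thm:upper} uses neither the null action nor $v_0=0$. Hence an $\epsilon$-optimal menu of $M$ contracts can be learned in $(Mm)^{\widetilde O(M^2k^2/\epsilon^2)}$ rounds. \citet{zhu} also ask about menus.
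\end{remark}

\begin{remark}[Computation]
The last step searches an exponentially large grid. Our claims concern samples only. Computing an optimal contract is APX-hard even for a known population \citep{guruganesh}.
\end{remark}

\subsection{Lower bound}

\begin{theorem}\label{thm:lower}
There is a universal constant $c>0$ such that the following holds for all $k\ge1$, all $\epsilon\le c$, and all $m\ge m_0(k,\epsilon)$. Let $v=(0,1,\dots,1)$. Suppose an adaptive algorithm, with arbitrary nonnegative trial payments, returns an $\epsilon$-optimal contract with probability at least $1/2$ for every population with effort dimension at most $k$ and costs in $[0,1]$. Then it uses at least
\[
m^{c(1/\epsilon+\min\{k,\,1/\epsilon^2\})}
\]
rounds. The bound $m^{c/\epsilon}$ holds even if every type has only one action besides the null action.
\end{theorem}

The proof is in Appendix~\ref{app:lower}. In the two-action instances, each type satisfies the stochastic dominance and concavity assumptions of \citet{chen}. Thus the hardness there comes from heterogeneity alone.

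\section{Learning Contracts with Unit Payments}\label{sec:unit}

We now require every trial contract to lie in $[0,1]^m$, as \citet{zhu} do.

\subsection{Upper bound}

When $k=1$, an agent chooses her probability of completing the job, and has a private distribution of outcomes given completion. This includes agents who simply accept or decline. Randomizing the payment for the null outcome then smooths the response of every type, so large payments are not needed.

\begin{theorem}\label{thm:one}
If $k=1$, an $\epsilon$-optimal contract can be learned with probability $1-\delta$ from $C_\epsilon\,m^{C/\epsilon^2}\log(1/\delta)$ trial contracts in $[0,1]^m$. Here $C$ is universal and $C_\epsilon$ depends only on $\epsilon$.
\end{theorem}

The smoothing can also come from the agents. A \emph{logit agent} with temperature $\nu>0$ has finitely many actions and takes action $a$ with probability proportional to $\exp((p_{\theta,a}\cdot f-c_{\theta,a})/\nu)$. Equivalently, she best responds after her payoffs receive independent Gumbel shocks. For such agents, $u$ and $\OPT$ refer to this response.

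\begin{theorem}\label{thm:logit}
For any population of logit agents with known temperature $\nu$, an $\epsilon$-optimal contract can be learned with probability $1-\delta$ from $C_{\epsilon,\nu}\,m^{C_\nu\log(1/\epsilon)}\log(1/\delta)$ trial contracts in $[0,1]^m$. The constants depend only on their subscripts, and not on the number of actions or the effort dimension.
\end{theorem}

Both proofs are in Appendix~\ref{app:unit}.

\subsection{Lower bound}

A simple example shows that Theorem~\ref{thm:one} stops at $k=1$. Hence Theorem~\ref{thm:upper} must use trial contracts outside the unit cube.

\begin{proposition}\label{prop:cube}
With trial contracts in $[0,1]^m$, learning a $1/40$-optimal contract with probability $1/2$ takes $2^{\Omega(m)}$ rounds, even for agents with four actions and effort dimension $2$.
\end{proposition}

The proof is in Appendix~\ref{app:cube}.

\section{Discussion and Future Work}

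At fixed accuracy, an arbitrary population of agents with few actions can be handled with polynomially many samples. Three questions remain.

\textbf{The exact exponent.} For fixed $k$, the exponent of $m$ lies between $\Omega(1/\epsilon)$ and $\widetilde O(1/\epsilon^2)$. We do not know its order. We also do not know whether it must tend to infinity with $k$ when $\epsilon$ is fixed.

\textbf{The size of trial payments.} Payments up to $m$ suffice and payments up to $1$ do not. We have not determined the smallest sufficient range for heterogeneous agents.

\textbf{Approximately low-dimensional effort.} Our weights are large and amplify any error in the assumption on the effort dimension. It would be useful to cover smooth one-parameter families of outcome distributions, which are close to low-dimensional spaces without lying in them.

\appendix

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

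We define a smoothed utility, show that the score estimates it with small bias, and compare it with the true utility. We use three standard facts.

\begin{itemize}
\item \emph{Auerbach's lemma.} A $k$-dimensional subspace of $\R^m$ has a basis $b_1,\dots,b_k$ with $\|b_j\|_1=1$ and $\|\sum_j\omega_jb_j\|_1\ge\|\omega\|_\infty$ for all $\omega\in\R^k$. We call the matrix $B$ with these rows an \emph{Auerbach matrix}.
\item \emph{P\'olya's criterion} \citep{feller}. An even continuous function that equals $1$ at $0$, is convex on $(0,\infty)$, and tends to $0$ at infinity is a characteristic function.
\item \emph{Stability.} If $Z$ is a Cauchy vector and $\|b\|_1=1$, then $b\cdot Z$ is standard Cauchy.
\end{itemize}

A standard Cauchy variable $Y$ has $\Pr(|Y|>x)\le1/x$. Integrating this bound gives, for $0<s\le1$,
\begin{equation}\label{eq:tails}
\E\min\{1,s|Y|\}\le s(1+\log(1/s)),\qquad \E\min\{1,s^2Y^2\}\le2s .
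\end{equation}

Let $g\in[0,1]^m$. If $W(X-g)\ne0$, then $X+Q\one\in[0,m]^m$. So we may define
\[
\bar u_\theta(g)=\E\big[W(\tau Z)\;p_\theta(g+\tau Z+Q\one)\cdot(v-g)\big],
\]
where $Z$ is a Cauchy vector and the integrand is zero wherever $W$ is.

\subsection{Projections of complex Cauchy measures}

The Fourier transform of a finite complex measure $\mu$ is $\widehat\mu(\lambda)=\int e^{i\lambda\cdot x}d\mu(x)$.

\begin{lemma}[Projection]\label{lem:projection}
Let $h\in(0,1]$. Let $\mu=\bigotimes_o\mu_o$, where each $\mu_o$ is a finite complex measure on $\R$ with
\[
\widehat\mu_o(\lambda)=\begin{cases}e^{-\beta_o^+|\lambda|},&\lambda\ge0,\\ e^{-\beta_o^-|\lambda|},&\lambda\le0,\end{cases}
\qquad \re\beta_o^\pm\ge h,\quad|\beta_o^\pm|\le1/h .
\]
Let $B$ be a $k\times m$ Auerbach matrix. Then for every Borel function $G:\R^k\to[-1,1]$ and every $\xi\in\R^m$,
\[
\Big|\int G(BX)\,e^{i\xi\cdot X}\,d\mu(X)\Big|\le e^3(2k/h)^{2k}.
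\]
\end{lemma}

\begin{proof}
Let $\mu'$ be the image of $e^{i\xi\cdot X}d\mu(X)$ under $B$. It suffices to bound its total variation. We have $\widehat{\mu'}(\omega)=\prod_o\widehat\mu_o(\lambda_o)$, where $\lambda=\lambda(\omega)=B^\top\omega+\xi$. Zero columns of $B$ contribute a constant factor of modulus at most $1$, so we discard them. For each remaining column $B_o$, put
\[
\eta_o=\frac{h\|B_o\|_1}{k},\qquad \psi_o(x)=\sqrt{x^2+\eta_o^2},\qquad s_o=\frac{\beta_o^++\beta_o^-}{2},\qquad d_o=\frac{\beta_o^+-\beta_o^-}{2}.
\]
Then $\sum_o\eta_o=h$ and $|s_o|,|d_o|\le1/h$. Since $\widehat\mu_o(x)=\exp(-s_o|x|-d_ox)$, we can factor $\widehat{\mu'}=F_1F_2$ with
\[
F_1(\omega)=\exp\Big(\sum_os_o\big(\psi_o(\lambda_o)-|\lambda_o|\big)\Big),\qquad
F_2(\omega)=\exp\Big(-\sum_o\big(s_o\psi_o(\lambda_o)+d_o\lambda_o\big)\Big).
\]

\emph{The first factor.} By P\'olya's criterion, $\psi_o(x)-|x|$ is the Fourier transform of a positive measure of mass $\eta_o$. Composing with the affine map $\omega\mapsto\lambda_o$ gives the transform of a complex measure on $\R^k$ of total variation at most $\eta_o$. So the exponent in $F_1$ is the transform of a measure of total variation at most $\sum_o|s_o|\eta_o\le1$. Total variation is submultiplicative under convolution. By the exponential series, $F_1$ is the transform of a measure of total variation at most $e$.

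\emph{The second factor.} Let $x,y$ be real with $|y|\le\eta_o/2$. Then $\re((x+iy)^2+\eta_o^2)>|x+iy|^2$. Hence $\psi_o$ is holomorphic near this strip, and $|\psi_o'|\le1$ on it. It follows that $|\psi_o(x+iy)-|x||\le3\eta_o/2$, and so
\[
\re\big[s_o\psi_o(x+iy)+d_o(x+iy)\big]\ge\re\big[s_o|x|+d_ox\big]-2\eta_o/h\ge h|x|-2\eta_o/h .
\]
Now let $y\in\R^k$ with $\|y\|_\infty\le h/(2k)$. Then $|(B^\top y)_o|\le\eta_o/2$ for every $o$. Thus $F_2$ is holomorphic near this tube, and
\[
|F_2(\omega+iy)|\le e^2e^{-h\|\lambda(\omega)\|_1}.
\]
Let $\omega_0\in\R^k$ minimize $\|\lambda(\omega)\|_1$. Then
\[
2\|\lambda(\omega)\|_1\ge\|B^\top(\omega-\omega_0)\|_1\ge\|\omega-\omega_0\|_\infty\ge\|\omega-\omega_0\|_1/k .
\]
Therefore $\int|F_2(\omega+iy)|\,d\omega\le e^2(4k/h)^k$. In the Fourier inversion integral at $x\in\R^k$, shift the $j$th contour by $-i\operatorname{sign}(x_j)h/(2k)$. The uniform exponential decay justifies the shift. It shows that the inverse transform of $F_2$ at $x$ has modulus at most
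\[
(2\pi)^{-k}e^2(4k/h)^ke^{-h\|x\|_1/(2k)}.
\]
Its $L^1$ norm is thus at most $(2\pi)^{-k}e^2(4k/h)^{2k}\le e^2(2k/h)^{2k}$.

The measure $\mu'$ is the convolution of the two measures just bounded, which proves the lemma.
\end{proof}

\subsection{The bias of the score}

\begin{lemma}[Extrapolation]\label{lem:bias}
For every $g\in[0,1]^m$ we have $|\widehat u(g)|\le D$. For every type $\theta$ of effort dimension at most $k$,
\[
\big|\E[\widehat u(g)\mid\theta]-\bar u_\theta(g)\big|\le\tau .
\]
\end{lemma}

\begin{proof}
Write $2\re y=y+\bar y$ in \eqref{eq:series}. Then $K(g,X)$ has one term, of modulus at most $1$, for each $n\in\mathbb Z^m$ with $\|n\|_1\le L$. There are at most $D$ such vectors. This proves the first claim.

\emph{Step 1: the response depends on $k$ linear forms.} Let $B$ be an Auerbach matrix of a $k$-dimensional space containing $V_\theta$, and fix an action $a_0$. The agent's optimal payoff has the form
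\[
U(X)=\sup_a\,(p_{\theta,a}\cdot X-c_{\theta,a})=p_{\theta,a_0}\cdot X+\Phi(BX),
\]
where $\Phi$ is a finite convex function on $\R^k$. Since $B$ has rank $k$, $\Phi$ is differentiable at $BX$ for almost every $X$. At such a point, $\nabla U(X)$ is a probability vector that depends only on $BX$. The distribution of any best response is a subgradient of $U$, so it equals $\nabla U(X)$. Adding $Q\one$ does not change the best responses. Hence there is a Borel function $G:\R^k\to[-1,1]$ with
\[
p_\theta(X+Q\one)\cdot(v-g)=G(BX)\qquad\text{for almost every }X\ge-Q\one .
\]

\emph{Step 2: a holomorphic interpolation.} Let $\mu_{o,z}$ be the measure whose density with respect to the standard Cauchy law is the $o$th factor in \eqref{eq:series}. Let $\mu_z=\bigotimes_o\mu_{o,z}$, and define
\[
\phi(z)=\int W(X-g)\,G(BX)\,d\mu_z(X).
\]
We have $1-|w_o|^2=4\tau/(g_o^2+(1+\tau)^2)\ge1.8\tau$, so $|w_o|\le1-0.9\tau$. Put $R=1+\tau/3$. For $|z|\le R$ we get $|zw_o|\le1-\tau/2$. The series in \eqref{eq:series} therefore converge uniformly in $X$, and $\phi$ is holomorphic near this disc. Its Taylor polynomial of degree $L$, evaluated at $z=1$, equals $\E[\widehat u(g)\mid\theta]$.

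For real $z$, the $o$th factor is the Poisson kernel $(1-|zw_o|^2)/|\kappa(X_o)-zw_o|^2$. For real $x,x_0$ and $s>0$, direct calculation gives
\[
\frac{1-|\kappa(x_0+is)|^2}{|\kappa(x)-\kappa(x_0+is)|^2}=\frac{s(1+x^2)}{(x-x_0)^2+s^2}.
\]
So $\mu_{o,z}$ is the Cauchy law with location $x_0$ and scale $s$, where $x_0+is=\kappa^{-1}(zw_o)=i(1+zw_o)/(1-zw_o)$. In particular, $\mu_1$ is the law of $g+\tau Z$, and $\phi(1)=\bar u_\theta(g)$. The characteristic function $e^{i\lambda x_0-s|\lambda|}$ has the form in Lemma~\ref{lem:projection}, with
\[
\beta_o^+=\frac{1+zw_o}{1-zw_o},\qquad\beta_o^-=\frac{1+z\overline{w_o}}{1-z\overline{w_o}} .
\]
For fixed $\lambda$, both $\widehat\mu_{o,z}(\lambda)$ and the resulting formula are holomorphic in $z$. The formula therefore holds for all complex $|z|\le R$.

\emph{Step 3: truncation.} If $|y|\le1-\tau/2$, then $(1+y)/(1-y)$ has real part at least $\tau/4$ and modulus at most $4/\tau$. So Lemma~\ref{lem:projection} applies with $h=\tau/4$. The function $\chi$ is a multiple of the fourfold convolution of the uniform density on $[-1/4,1/4]$. It has a nonnegative Fourier transform and $\chi(0)=1$, so it is a characteristic function. Thus $W(X-g)$ is an average of functions $e^{-i\xi\cdot g}e^{i\xi\cdot X}$. By Fubini's theorem and Lemma~\ref{lem:projection},
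\[
|\phi(z)|\le\Gamma:=e^3(8k/\tau)^{2k}\qquad\text{for }|z|\le R .
\]
By Cauchy's estimate, the bias is at most
\[
\sum_{\ell>L}\Gamma R^{-\ell}\le\frac{3\Gamma}{\tau}e^{-\tau L/4}\le\frac{3e^3}{\tau}\Big(\frac{\tau}{8k}\Big)^{2k}\le\tau .\qedhere
\]
\end{proof}

\subsection{Smoothed utility and true utility}

Define the seminorm $\|r\|_\theta=\sup_{a,a'}(p_{\theta,a}-p_{\theta,a'})\cdot r$. It is at most $2\|r\|_\infty$. The next lemma is the argument behind the continuity lemma of \citet{zhu}.

\begin{lemma}[Profit sharing]\label{lem:share}
Let $f\in[0,1]^m$ and $r,r'\in\R^m$. Let $p$ and $p'$ be the distributions of best responses of $\theta$ to $f+r$ and to $f^\alpha+r'$. Then
\[
p'\cdot(v-f)\ge p\cdot(v-f)-\min\{2,\|r-r'\|_\theta/\alpha\}.
\]
\end{lemma}

\begin{proof}
Adding the two optimality conditions cancels the costs and gives $(p'-p)\cdot(\alpha(v-f)+r'-r)\ge0$. The bound $2$ holds because $\|v-f\|_\infty\le1$.
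\end{proof}

\begin{lemma}[Comparison]\label{lem:compare}
Let $\theta$ have effort dimension at most $k$.
\begin{enumerate}
\item[(a)] If $f\in[0,1]^m$ and $g\in\mathcal G$ is a grid point nearest to $f^\alpha$, then $\bar u_\theta(g)\ge u_\theta(f)-5\alpha$.
\item[(b)] For every $g\in\mathcal G$, $u_\theta(g^\alpha)\ge\bar u_\theta(g)-3\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
A difference of two outcome distributions of $\theta$ has coefficients of modulus at most $2$ in an Auerbach basis. Hence $\|r\|_\theta\le2\sum_j|b_j\cdot r|$. Let $\Delta=\min\{2,\|\tau Z\|_\theta/\alpha\}$. By stability and \eqref{eq:tails},
\[
\E\Delta\le2k\,\frac{\tau}{\alpha}\Big(1+\log\frac{\alpha}{\tau}\Big)\le\alpha .
\]
The last step uses $1+\log(\alpha/\tau)\le3\log(k/\alpha)$, which holds because $k/\alpha\ge40$. Also $0\le\chi\le1$, $\chi(x)\ge1-6x^2$ and $Q\ge m/4$. So \eqref{eq:tails} gives
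\[
\E[1-W(\tau Z)]\le2\sqrt6\,m\tau/Q\le20\tau\le\alpha .
\]
Where $W(\tau Z)\neq0$, write $\widetilde p=p_\theta(g+\tau Z+Q\one)$. This is the distribution of a best response to $g+\tau Z$.

(a) We have $\|g-f^\alpha\|_\theta\le\alpha^2$ and $\|g-f\|_\infty\le2\alpha$. Lemma~\ref{lem:share} with $r=0$ and $r'=g-f^\alpha+\tau Z$ gives
\[
\widetilde p\cdot(v-g)\ge u_\theta(f)-3\alpha-\Delta .
\]
Multiply by $W(\tau Z)$, take expectations, and use $|u_\theta(f)|\le1$.

(b) Lemma~\ref{lem:share}, applied at $g$ with $r=\tau Z$ and $r'=0$, gives
\[
u_\theta(g^\alpha)\ge p_\theta(g^\alpha)\cdot(v-g)-\alpha\ge\widetilde p\cdot(v-g)-\alpha-\Delta .
\]
Again multiply by $W(\tau Z)$ and take expectations.
\end{proof}

\subsection{Completing the proof}

\emph{Part (a).} The scores are independent across rounds and bounded by $D$. By Hoeffding's inequality and a union bound, with probability $1-\delta$ every average score is within $\alpha$ of its mean. By Lemma~\ref{lem:bias} it is then within $\alpha+\tau$ of $\E_{\theta\sim\rho}\bar u_\theta(g)$. Averaging Lemma~\ref{lem:compare} over $\theta$, the returned contract has utility at least
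\[
\OPT-5\alpha-2(\alpha+\tau)-3\alpha\ge\OPT-\epsilon .
\]
Since $\log|\mathcal G|=O(m\log(1/\alpha))$ and $\alpha^{-2}\le L$, we have $N\le m^{CL}\log(1/\delta)$.

\emph{Part (b).} Run exponential weights on $\mathcal G$, and let $\gamma=\alpha/(m+1)$. In each round, with probability $\gamma$, post a contract as in Algorithm~\ref{alg:main} and use $\widehat u(g)/\gamma$ as the gain of $g$. Otherwise draw $g$ from the current weights, post $g^\alpha$, and use zero gains.

For gains in an interval of length $\Lambda$, exponential weights has regret at most $\Lambda\sqrt{(T/2)\log|\mathcal G|}$ on every gain sequence \citep[Theorem~2.2]{cbl}. Here $\Lambda=2D/\gamma$. Given the past, the expected gain of $g$ in round $t$ is within $\tau$ of $\bar u_{\theta_t}(g)$. A round that uses Algorithm~\ref{alg:main} loses at most $m+1$ relative to posting $g^\alpha$. The grid point in Lemma~\ref{lem:compare}(a) does not depend on the type. Hence
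\[
R_T\le\big(5\alpha+2\tau+3\alpha+\gamma(m+1)\big)T+\frac D\gamma\sqrt{2T\log|\mathcal G|}\le\epsilon T+m^{CL}\sqrt T .
\]
This proves Theorem~\ref{thm:upper}. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Fix $\ell\ge4$ and let $b=\lfloor(m-2)/(2\ell)\rfloor$. Let $S$ be uniform on $\{1,\dots,b\}^\ell$. For $\zeta\in\{\pm1\}^{\ell\times b}$, write $\zeta_S=\prod_{j=1}^\ell\zeta_{j,S_j}$.

\begin{lemma}[Planted parity]\label{lem:parity}
Suppose that for each $S$ there are populations $\rho_S^+,\rho_S^-$, with utilities $u_S^+,u_S^-$, such that for some $u_0$ and $\eta>0$:
\begin{enumerate}
\item[(i)] $u_S^+(f)+u_S^-(f)\le2u_0$ for all $S$ and all $f\in[0,1]^m$;
\item[(ii)] for each $\zeta$ there is $f^\zeta\in[0,1]^m$ with $u_S^{\zeta_S}(f^\zeta)\ge u_0+\eta$ for all $S$.
\end{enumerate}
Draw $\zeta$ uniformly and let $\rho_\zeta=\E_S\,\rho_S^{\zeta_S}$. Any $N$-round algorithm returns an $\eta/2$-optimal contract for $\rho_\zeta$ with probability at most $N\sqrt m\,b^{-\ell/2}+4\eta^{-2}b^{-\ell}$.
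\end{lemma}

\begin{proof}
The functions $\zeta\mapsto\zeta_S$ are orthonormal. So for any vectors $d_S$ with $\|d_S\|_2\le1$,
\begin{equation}\label{eq:parseval}
\E_\zeta\big\|\E_S[\zeta_Sd_S]\big\|_2^2\le b^{-\ell}.
\end{equation}
Let $\rho_0=\E_S(\rho_S^++\rho_S^-)/2$. For any contract, the outcome distributions under $\rho_\zeta$ and $\rho_0$ differ by a vector of the form $\E_S[\zeta_Sd_S]$. Their total variation distance therefore has mean at most $\sqrt m\,b^{-\ell/2}$.

Couple the runs on $\rho_\zeta$ and $\rho_0$ optimally, round by round, with the same internal randomness. The run on $\rho_0$ is independent of $\zeta$. So the two runs differ with probability at most $N\sqrt m\,b^{-\ell/2}$.

Let $f\in[0,1]^m$ be the output on $\rho_0$. By (i), its utility under $\rho_\zeta$ is at most $u_0+\E_S[\zeta_S(u_S^+(f)-u_S^-(f))/2]$. By \eqref{eq:parseval} and Chebyshev's inequality, this reaches $u_0+\eta/2$ with probability at most $4\eta^{-2}b^{-\ell}$. By (ii), $\OPT\ge u_0+\eta$.
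\end{proof}

Suppose $\eta\ge2\epsilon$. For large $m$, success probability $1/2$ then forces $N\ge b^{\ell/2}/(4\sqrt m)\ge m^{\ell/4}$. We give two constructions. Unused outcomes have probability zero under all actions.

\subsection{Two actions}

Let $\ell=\lfloor1/(202\epsilon)\rfloor$ and $\eta=1/(32\pi\ell)\ge2\epsilon$. Label $\ell b$ non-null outcomes by pairs $(j,n)$, and let $q_S$ be uniform on $\{(j,S_j):j\le\ell\}$. Define
\[
F(y)=\begin{cases}0,&y<\frac18,\\ \frac1{4(1-y)},&\frac18\le y\le\frac34,\\ 1,&y>\frac34,\end{cases}
\qquad
\varphi(y)=\begin{cases}\cos\big(4\pi\ell(y-\frac14)\big),&\frac14-\frac1{8\ell}\le y\le\frac12+\frac1{8\ell},\\ 0,&\text{otherwise.}\end{cases}
\]
The function $\varphi$ is continuous, and $2\eta|\varphi'|\le1/4\le F'$ on its support. So $F\pm2\eta\varphi$ are distribution functions.

An agent in $\rho_S^\pm$ has the null action and one other action. That action has distribution $q_S$ and a cost drawn from $F\pm2\eta\varphi$. She takes it when indifferent. With $y=q_S\cdot f-f_0$,
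\[
u_S^\pm(f)=\big(F(y)\pm2\eta\varphi(y)\big)(1-y)-f_0 .
\]
Since $F(y)(1-y)\le1/4$, condition (i) holds with $u_0=1/4$.

Let $f^\zeta$ pay $1/2$ for outcome $(j,n)$ if $\zeta_{j,n}=-1$, pay $1/4$ if $\zeta_{j,n}=1$, and pay $0$ elsewhere. If $r$ of the signs selected by $S$ are negative, then $y=1/4+r/(4\ell)\le1/2$ and $\varphi(y)=(-1)^r=\zeta_S$. Hence $u_S^{\zeta_S}(f^\zeta)=1/4+2\eta(1-y)\ge1/4+\eta$, which is (ii). This proves the bound $m^{\Omega(1/\epsilon)}$.

\subsection{Effort dimension $k$}

Let $\sigma=10\epsilon$, which we may assume is at most $1/16$. Let
\[
\ell=\min\big\{\lfloor(k-1)/2\rfloor,\ \lfloor1/(65\sigma^2)\rfloor\big\}.
\]
If $\ell<4$, the first construction already gives the theorem, so assume $\ell\ge4$. Use the null outcome, one outcome $\star$, and outcomes $(j,n,\pm)$ for $j\le\ell$ and $n\le b$. Fix $S$ and put
\[
r_j(\pm1)=\tfrac12\big(e_\star+e_{(j,S_j,\pm)}\big),\qquad
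r_j(0)=\tfrac14\big(e_0+e_\star+e_{(j,S_j,+)}+e_{(j,S_j,-)}\big).
\]
A \emph{shape} is either $e_\star$ or a distribution $q_x=\ell^{-1}\sum_jr_j(x_j)$ with $x\in\{-1,0,1\}^\ell$. The action with shape $q$ and intensity $s$ has distribution $(1-s)e_0+sq$. Its cost is $s(q\cdot v-1/2)$, plus a surcharge of $4\sigma^2$ if $s=1$. These costs lie in $[0,1]$.

The population $\rho_S^\pm$ is a single type with the following actions:
\begin{itemize}
\item the null action;
\item every shape at the low intensity $1-2\sigma$ and at the high intensity $1$;
\item the shapes $q_x$ with $\prod_jx_j=\pm1$, the sign matching that of $\rho_S^\pm$, at the middle intensity $1-\sigma$.
\end{itemize}
The type uses $2\ell+2$ outcomes, so its effort dimension is at most $k$.

For a contract $f$, let $z=v-f+f_0\one$, so that $z_0=0$. Let $y_q=1/2-q\cdot z$, and let $Y=\max_qy_q$ over all shapes. The action $(q,s)$ gives the agent $f_0+sy_q$, less any surcharge. It gives the principal $s(1/2-y_q)-f_0$.

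\emph{Condition (i).} A chosen action of low or middle intensity has $y_q\ge0$, by comparison with the null action. A chosen action of high intensity has $y_q\ge2\sigma$, by comparison with the low intensity. So the principal earns at most $1/2-\sigma/2$ if the middle intensity is chosen, and at most $1/2-\sigma$ otherwise.

We claim that the two types cannot both choose the middle intensity. Suppose a type chooses it with shape $q$. Compare it with the average of the low and high intensities of a shape attaining $Y$. This gives $(1-\sigma)y_q\ge(1-\sigma)Y-2\sigma^2$, so $y_q\ge Y-4\sigma^2$. Comparison with the high intensity alone gives $Y\le4\sigma$. Since $e_\star$ is a shape, $z_\star\ge1/2-4\sigma\ge1/4$.

Now suppose both types choose the middle intensity, with shapes $q_x$ and $q_{x'}$. Their sign products differ, so $\{x_j,x_j'\}=\{-1,1\}$ for some $j$. We have
\[
r_j(1)+r_j(-1)-2r_j(0)=\tfrac12(e_\star-e_0).
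\]
Setting the $j$th entry of both $x$ and $x'$ to $0$ therefore raises $y_{q_x}+y_{q_{x'}}$ by $z_\star/(2\ell)\ge1/(8\ell)>8\sigma^2$. The new sum exceeds $2Y$, a contradiction. Thus (i) holds with $u_0=1/2-3\sigma/4$.

\emph{Condition (ii).} Let $f^\zeta$ pay $1$ for each outcome $(j,n,\zeta_{j,n})$, pay $\sigma^2$ for $\star$, and pay $0$ elsewhere. Then $Y=\sigma^2/2$, attained only by $q_x$ with $x_j=\zeta_{j,S_j}$ for all $j$. The type $\rho_S^{\zeta_S}$ has this shape at the middle intensity. That action is its unique best response, since
\[
(1-\sigma)Y>(1-2\sigma)Y>0>Y-4\sigma^2 .
\]
The principal earns $(1-\sigma)(1-\sigma^2)/2\ge u_0+\sigma/5$. So (ii) holds with $\eta=\sigma/5=2\epsilon$.

This proves the bound $m^{\Omega(\min\{k,1/\epsilon^2\})}$. The larger of the two bounds gives Theorem~\ref{thm:lower}. \qed

\section{Proofs of Theorems~\ref{thm:one} and~\ref{thm:logit}}\label{app:unit}

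In both proofs we approximate the utility by a polynomial and estimate its coefficients by finite differences. The degree $L$ is chosen anew in each proof.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $\alpha=\epsilon/20$. Since $k=1$ and there is a null action, the actions of type $\theta$ have distributions $(1-s_a)e_0+s_aq$. Here $s_a\in[0,1]$, and $q=q_\theta$ is a distribution on non-null outcomes. For $f\in[0,1]^m$, let $z_o=1+f_0-f_o\in[0,2]$ and $w=q\cdot z$. The agent maximizes $s_a(1-w)-c_a$. The maximum is convex in $w$. So for all but countably many $w\in[0,2]$, all maximizers have the same value $s_\theta(w)$ of $s_a$. Moreover, $s_\theta(w)=0$ for $w>1$.

\emph{Step 1: polynomial smoothing.} The Jackson kernel is an even probability density $J$ on $[-\pi,\pi]$ that is a trigonometric polynomial of degree at most $L$, with first absolute moment $O(1/L)$ \citep[Chapter~7]{devore}. Choose $L=O(\epsilon^{-2})$ so that this moment is at most $\alpha^2$. Write $w=1+\cos\vartheta$, and let $\widetilde w=1+\cos(\vartheta+\Theta)$ with $\Theta\sim J$. Then $\E|\widetilde w-w|\le\alpha^2$.

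The density of $\widetilde w$ at $x=1+\cos\vartheta'$, where $\vartheta'\in(0,\pi)$, is $(J(\vartheta'-\vartheta)+J(\vartheta'+\vartheta))/\sin\vartheta'$. This is an even trigonometric polynomial in $\vartheta$. It therefore equals $\sum_{\ell\le L}w^\ell J_\ell(x)$ for fixed integrable functions $J_\ell$, which we extend by zero outside $[0,2]$. Define
\[
\bar u(f)=\E\big[\big((1-s_\theta(\widetilde w))e_0+s_\theta(\widetilde w)q\big)\cdot(v-f)\big].
\]
The distribution inside is almost surely that of a best response to $f+(\widetilde w-w)e_0$, and $\|e_0\|_\theta\le1$. Lemma~\ref{lem:share} gives
\[
\bar u(f^\alpha)\ge u(f)-2\alpha\qquad\text{and}\qquad u(f^\alpha)\ge\bar u(f)-2\alpha .
\]
So it suffices to estimate $\bar u$ uniformly within $\alpha$, maximize the estimate at some $f$, and return $f^\alpha$. Summing over tuples of non-null outcomes,
\[
\bar u(f)=-f_0+\sum_{\ell\le L}\ \sum_{o_0,\dots,o_\ell}M_{o_0\dots o_\ell}\,(v_{o_0}-f_{o_0}+f_0)\,z_{o_1}\cdots z_{o_\ell},
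\]
where $M_{o_0\dots o_\ell}=\E_\theta[q_{o_0}\cdots q_{o_\ell}\int J_\ell s_\theta]$. It is enough to estimate each of these $L+1$ arrays with $\ell_1$ error at most $\alpha2^{-L-2}$.

\emph{Step 2: estimating the arrays.} Fix $\ell$. Let $A$ be the $\ell$-fold antiderivative of $J_\ell$ that vanishes on $(-\infty,0)$. For $t\in[0,1]$, put
\[
\Psi_\theta(t)=\int_0^1A(x)s_\theta(x+t)\,dx=\int_0^1A(x-t)s_\theta(x)\,dx .
\]
Then $\Psi_\theta^{(\ell)}(t)=(-1)^\ell\int_0^1J_\ell(x-t)s_\theta(x)\,dx$.

Let $g\in[0,1]^{m-1}$ and $x\in[0,1]$. The contract with $f_0=x$ and $f_o=1-g_o$ lies in $[0,1]^m$ and has $w=x+q\cdot g$. Draw $x$ with density proportional to $|A|$, and weight the observed outcome by $\operatorname{sign}(A(x))\int_0^1|A|$. This gives an unbiased estimate, bounded in terms of $\epsilon$, of
\[
I_o(g)=\E_\theta[q_o\Psi_\theta(q\cdot g)] .
\]
For $0<\beta\le1/L$, the integral formula for finite differences gives
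\[
\beta^{-\ell}\sum_{H\subseteq\{1,\dots,\ell\}}(-1)^{|H|}I_{o_0}\Big(\beta\sum_{j\in H}e_{o_j}\Big)
=\E\big[q_{o_0}\cdots q_{o_\ell}\,(-1)^\ell\Psi_\theta^{(\ell)}(t)\big],
\]
where $t\in[0,L\beta]$ is random. This differs from $M_{o_0\dots o_\ell}$ by at most
\[
\E_\theta[q_{o_0}\cdots q_{o_\ell}]\cdot\sup_{0\le t\le L\beta}\|J_\ell(\cdot-t)-J_\ell\|_{L^1}.
\]
The first factor sums to $1$ over all tuples. The second tends to $0$ with $\beta$, by continuity of translation in $L^1$. So some $\beta$ depending only on $\epsilon$ makes the total bias small enough.

It remains to estimate the $O_\epsilon(m^{L+1})$ values $I_o(g)$, each within a small multiple of $m^{-L-1}$, the multiple depending only on $\epsilon$. By Hoeffding's inequality, $O_\epsilon(m^{3L+3}\log(m/\delta))$ rounds suffice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:logit}]
Let $P(f)$ be the outcome distribution of the population. For $f\in[0,1]^m$, put
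\[
\phi(z)=\E_\theta\frac{\sum_ae^{(zp_{\theta,a}\cdot f-c_{\theta,a})/\nu}\;p_{\theta,a}\cdot(v-f)}{\sum_ae^{(zp_{\theta,a}\cdot f-c_{\theta,a})/\nu}},
\]
so that $\phi(1)=u(f)$. If $|\im z|<\nu$, every term of the denominator has argument in $(-1,1)$. So $\phi$ is holomorphic in this strip, and $|\phi|\le1/\cos1<2$ there.

The map $\psi(s)=(4\nu/\pi)\operatorname{artanh}s$ sends the unit disc onto the strip. It satisfies $\psi(0)=0$ and $\psi(s_1)=1$, where $s_1=\tanh(\pi/(4\nu))<1$. By Cauchy's estimate, the Taylor polynomial of $\phi\circ\psi$ of degree $L$, evaluated at $s_1$, is within $2s_1^{L+1}/(1-s_1)$ of $u(f)$. This is at most $\epsilon/4$ for some $L=O_\nu(\log(1/\epsilon))$. The value of that polynomial is a fixed linear combination of the derivatives
\[
\phi^{(\ell)}(0)=\sum_{o_0,\dots,o_\ell}\partial_{o_1}\cdots\partial_{o_\ell}P_{o_0}(0)\,(v_{o_0}-f_{o_0})f_{o_1}\cdots f_{o_\ell},\qquad\ell\le L .
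\]
To estimate $u$ uniformly within $\epsilon/2$, it therefore suffices to estimate each array of partial derivatives with an $\ell_1$ error depending only on $\epsilon$ and $\nu$.

Use forward differences with step $\beta\le1/L$. These evaluate $P$ in $[0,L\beta]^m$, and each equals an average of the corresponding derivative over points $g$ in that cube. For one type, the derivative at $g$ is $\nu^{-\ell}$ times the joint cumulant of $p_{\theta,a}(o_0),\dots,p_{\theta,a}(o_\ell)$, where $a$ is the logit response to $g$. The cumulant is a fixed linear combination of the products
\[
\prod_{H\in\Pi}\E_a\prod_{j\in H}p_{\theta,a}(o_j)
\]
over partitions $\Pi$ of $\{0,\dots,\ell\}$. At $g=0$, each such product is nonnegative and sums to $1$ over all tuples. Moving to any $g\in[0,L\beta]^m$ changes each choice probability by a factor within $e^{\pm L\beta/\nu}$. It thus changes each product by a factor within $e^{\pm(L+1)L\beta/\nu}$.

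Hence the total $\ell_1$ bias tends to $0$ with $\beta$, uniformly in $m$ and the population. Fix a small $\beta$ depending on $\epsilon$ and $\nu$. As in the previous proof, $O_{\epsilon,\nu}(m^{3L+3}\log(m/\delta))$ rounds make the sampling error small enough. Return a maximizer of the resulting estimate of $u$.
\end{proof}

\section{Proof of Proposition~\ref{prop:cube}}\label{app:cube}

Let $v=(0,1,\dots,1)$, and form $n=\lfloor(m-1)/2\rfloor$ pairs of non-null outcomes. Let $q$ be uniform on these $2n$ outcomes. Choose one outcome from each pair at random, and let $q'$ be uniform on the chosen outcomes. Besides the null action, the agent has three actions, with distributions and costs
\[
\big(\tfrac12e_0+\tfrac12q,\ \tfrac14\big),\qquad\big(q,\ \tfrac58\big),\qquad\big(\tfrac14e_0+\tfrac34q',\ \tfrac{15}{32}\big).
\]
Ties are broken in a fixed order.

Let $y=q\cdot f-f_0$. The first action is chosen only if $y\ge1/2$, and the second only if $y\ge3/4$. So $u(f)\le1/4$ unless the third action is chosen. Paying $0.63$ on the support of $q'$ and nothing elsewhere induces the third action and earns $0.2775$. Hence every $1/40$-optimal contract induces the third action.

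If the third action is chosen, its payoff is at least the average payoff of the first two. This forces $(q'-q)\cdot f\ge1/24$. For a fixed $f\in[0,1]^m$, Hoeffding's inequality bounds the probability of this event by $e^{-n/288}$.

Couple an $N$-round algorithm with its run on the agent who lacks the third action. That run is independent of $q'$. The algorithm fails unless one of the $N$ trial contracts or the output of that run satisfies $(q'-q)\cdot f\ge1/24$. Its success probability is therefore at most $(N+1)e^{-n/288}$. \qed

\end{document}
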